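\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harnack's inequality by a nondegenerate extension]{Harnack's inequality for fractional operators by a nondegenerate extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior Harnack inequality of Stinga and Zhang for fractional powers $L^\sigma$ of second order operators. An explicit average of the heat semigroup exhibits a nonnegative solution of $L^\sigma f=0$ as the restriction to $y=0$ of a nonnegative solution of $Lw-\Delta_yw=0$, where $y\in\R^2$. This equation is locally uniformly elliptic, so Moser's classical inequality applies. The argument needs no degenerate elliptic theory, reflection or transference, and it gives a constant that is independent of $\sigma\in(0,1)$.
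\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fractional powers of elliptic operators describe diffusion with jumps, and Harnack's inequality is one of the basic estimates in their regularity theory. For the fractional Laplacian it can be read off from the Poisson kernel of a ball \cite{Landkof}. For variable coefficients there is in general no such formula, and the usual route goes through a degenerate elliptic equation in one more variable \cite{CS,ST}.

By that route P. R. Stinga and C. Zhang \cite{SZ} proved Harnack's inequality for the fractional powers of the following operators:
\begin{itemize}
\item $\cL=-\dive(a(x)\nabla)+V(x)$ in a bounded domain, where $a$ is symmetric, measurable and uniformly elliptic, and $V\geq0$ is locally bounded;
\item the Ornstein--Uhlenbeck operator $\mathbf{O}_{\mathbf B}$ and the harmonic oscillator $\cH_{\mathbf B}$ in $\R^n$;
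\item the five Laguerre operators $\mathbf L_\alpha$, $\mathbf L_\alpha^\varphi$, $\mathbf L_\alpha^\ell$, $\mathbf L_\alpha^\psi$, $\mathbf L_\alpha^{\cL}$ in $(0,\infty)^n$, for $\alpha\in(-1,\infty)^n$;
\item the ultraspherical operators $L_\lambda$, $l_\lambda$ in $(0,\pi)$, for $\lambda>0$;
\item the Laplacian in a domain of $\R^n$, bounded or not;
\item the Bessel operators $\Delta_\lambda$, $S_\lambda$ in $(0,\infty)$, for $\lambda>0$.
\end{itemize}
Each of them is a nonnegative self-adjoint operator $L$ on a space $L^2(\Omega,d\eta)$; the definitions are recalled in Sections \ref{Sec:Harnack}--\ref{Sec:Bessel}. We give a simpler proof of their theorem, in the following slightly stronger form.

\medskip

\noindent\textbf{Theorem A} (Harnack's inequality)\textbf{.} \textit{Let $L$ be an operator from this list, let $\cO\subseteq\Omega$ be open and connected, and let $K\subset\cO$ be compact. There is a constant $C$, determined by $n$, the pair $K\subset\cO$ and the coefficients of $L$, with the following property. If $0<\sigma<1$ and $f\in\Dom(L^{\sigma/2})$ satisfies $f\geq0$ in $\Omega$ and $L^\sigma f=0$ in $\cO$, then $f$ is locally H\"older continuous in $\cO$ and}
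$$\sup_Kf\leq C\inf_Kf.$$

\medskip

The equation is understood in the weak sense \eqref{weak}. The statement in \cite{SZ} is for $f\in\Dom(L)$ with $L^\sigma f=0$ in $L^2(\cO,d\eta)$, which is a special case, and its constant is allowed to depend on $\sigma$. There, as here, $\cO$ is fixed before $C$ is chosen. This is necessary even for the Laplacian.

Let us recall the earlier method. L. Caffarelli and L. Silvestre \cite{CS} for the Laplacian, and Stinga and J. L. Torrea \cite{ST} for general $L$, extend $f$ to a solution $u(x,r)$ of
\begin{equation}\label{CS}
-Lu+u_{rr}+\frac{1-2\sigma}{r}\,u_r=0,\qquad r>0,
\end{equation}
whose weighted normal derivative at $r=0$ is a multiple of $L^\sigma f$. Where $L^\sigma f$ vanishes, the even reflection of $u$ solves an equation with the $A_2$ weight $|r|^{1-2\sigma}$. One then invokes the Harnack inequality of Fabes, Kenig and Serapioni \cite{FKS}, or its version with potentials due to Guti\'errez \cite{Gutierrez}. In \cite{SZ} the hypotheses of the reflection step are checked family by family, and the operators with first order terms are reached by transference. Later generalizations, such as \cite{ABGR,BLS,BDS}, also rest on a weighted extension. Other proofs are known for the Laplacian: see \cite{DGV}, where solutions in a ball are represented through classical harmonic functions, and \cite{KSV} for a probabilistic treatment in domains.

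We add two variables instead of one. For an explicit probability measure $\nu(s)\,ds/s$ on $(0,\infty)$, the function
\begin{equation}\label{w}
w(\cdot,y)=\int_0^\infty e^{-\frac{|y|^2}{4s}L}f\;\nu(s)\,\frac{ds}{s},\qquad y\in\R^2,
\end{equation}
satisfies $w(\cdot,0)=f$ and
\begin{equation}\label{main}
Lw-\Delta_yw=c_\sigma|y|^{2\sigma-2}L^\sigma f\qquad\hbox{in }\Omega\times\R^2.
\end{equation}
The parameter $\sigma$ now appears only on the right hand side, which vanishes in $\cO\times\R^2$. If $f\geq0$ then $w\geq0$, and Theorem A follows by restricting Moser's inequality \cite{Moser} for $w$ to $y=0$. Two variables are what make $|y|^{2\sigma-2}$ locally integrable for every $\sigma>0$.

The construction has classical roots. It was observed in \cite{CS} that $r$ in \eqref{CS} behaves like the radial variable of a space of dimension $2-2\sigma$. Raising such a dimension by a fractional integral of Sonine or Erd\'elyi--Kober type is a standard device of axially symmetric potential theory \cite{Erdelyi,Weinstein}. Our $w$ is the result of raising it to $2$ in the semigroup formula of \cite{ST}; see Remark \ref{Rem:Sonine}. Two recent works are also related. In \cite{CGRU} the function $u$ is integrated over all $r>0$ to obtain a solution of the local equation in $x$ alone, and in \cite{CFV} extensions of higher codimension are studied, with a weight retained in the operator. We are not aware of an earlier use of \eqref{main} to prove Harnack's inequality.

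The whole argument is in Section \ref{Sec:Extension}, where \eqref{main} is proved, and Section \ref{Sec:Harnack}, where Harnack's inequality is deduced under two general hypotheses on $L$. The rest of the paper checks these hypotheses for the list above, using textbook facts and the positivity of four classical heat kernels. No result of \cite{CS,ST,SZ} is used.

Throughout, $0<\sigma<1$ and all functions are real valued.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fractional operators and a nondegenerate extension}\label{Sec:Extension}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Omega\subseteq\R^n$ be open and $d\eta=\eta(x)\,dx$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Omega,d\eta)$. All our operators are realizations of an expression
\begin{equation}\label{tau}
\tau=-\frac1\eta\dive(\eta\,a\nabla)+V.
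\end{equation}

\medskip

\noindent\textbf{General assumption.} \textit{The density $\eta>0$, the symmetric positive definite matrix $a$ and the potential $V$ are measurable, and $\eta,\eta^{-1},a,a^{-1},V$ are locally bounded in $\Omega$. The operator $L$ is nonnegative and self-adjoint on $L^2$, and:}
\begin{itemize}
\item[(H1)] \textit{$C_c^\infty(\Omega)\subset\Dom(L^{1/2})\subset W^{1,2}_\loc(\Omega)$, and for $v\in\Dom(L^{1/2})$ and $\zeta\in C_c^\infty(\Omega)$,}
$$\langle L^{1/2}v,L^{1/2}\zeta\rangle=\int_\Omega(a\nabla v\cdot\nabla\zeta+Vv\zeta)\,d\eta;$$
\item[(H2)] \textit{$e^{-tL}v\geq0$ whenever $t>0$ and $0\leq v\in L^2$.}
\end{itemize}

\medskip

By (H1) and the closed graph theorem, for every open set $U\Subset\Omega$,
\begin{equation}\label{embedding}
\|v\|_{W^{1,2}(U)}\leq C_U\big(\|v\|+\|L^{1/2}v\|\big),\qquad v\in\Dom(L^{1/2}).
\end{equation}
Functions of $L$ are defined through its spectral resolution $L=\int_{[0,\infty)} z\,dE(z)$. For $f\in\Dom(L^{\sigma/2})$, we say that $L^\sigma f=0$ in an open set $\cO\subseteq\Omega$ if
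\begin{equation}\label{weak}
\langle L^{\sigma/2}f,L^{\sigma/2}\zeta\rangle=0\qquad\hbox{for all }\zeta\in C_c^\infty(\cO).
\end{equation}
The space $\Dom(L^{\sigma/2})$ contains $\Dom(L^{1/2})$, $\Dom(L^\sigma)$ and $\Dom(L)$. For $f\in\Dom(L^\sigma)$, condition \eqref{weak} says that $L^\sigma f=0$ almost everywhere in $\cO$.

The weight in \eqref{w} is
$$\nu(s)=\kappa\int_0^se^{r-s}r^{\sigma-1}\,dr,\qquad\kappa=\frac1{\Gamma(\sigma)^2\,\Gamma(1-\sigma)}.$$
It is positive and solves $\nu'+\nu=\kappa s^{\sigma-1}$. We first prove \eqref{main} when $L$ and $f$ are replaced by the number $1$.

\begin{lem}\label{Lem:scalar}
The measure $\nu(s)\,ds/s$ has total mass one, and the function
$$\Phi(y)=\int_0^\infty e^{-\frac{|y|^2}{4s}}\,\nu(s)\,\frac{ds}{s},\qquad y\in\R^2,$$
is continuous, with $\Phi(0)=1$. For $y\neq0$ it is smooth and satisfies, for every multi-index $\beta$,
$$|D^\beta\Phi|\leq C_\beta|y|^{-|\beta|},\qquad\Phi+|\nabla\Phi|\leq C_\sigma|y|^{\sigma-1},\qquad\Phi-\Delta\Phi=c_\sigma|y|^{2\sigma-2},$$
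where $c_\sigma=4^{1-\sigma}/\Gamma(\sigma)^2$.
\end{lem}

\begin{proof}
The substitution $r=s(1-\rho)$ gives
\begin{equation}\label{nu}
\nu(s)=\kappa s^\sigma\int_0^1e^{-s\rho}(1-\rho)^{\sigma-1}\,d\rho.
\end{equation}
Hence $\int_0^\infty\nu(s)\,ds/s=\kappa\,\Gamma(\sigma)\int_0^1\rho^{-\sigma}(1-\rho)^{\sigma-1}\,d\rho=1$. So $\Phi$ is continuous and $\Phi(0)=1$. Smoothness and the first estimate follow because $|D_y^\beta e^{-|y|^2/4s}|\leq C_\beta|y|^{-|\beta|}$ uniformly in $s$.

From \eqref{nu} we get $\nu(s)\leq Cs^\sigma$ and, splitting the integral at $\rho=1/2$, also $\nu(s)\leq Cs^\sigma(s^{-1}+e^{-s/2})\leq Cs^{\sigma-1}$. Thus $\nu(s)\leq Cs^\theta$ for all $s>0$ and $\sigma-1\leq\theta\leq\sigma$. Recall that
\begin{equation}\label{gamma}
\int_0^\infty e^{-\frac{|y|^2}{4s}}s^{-p}\,\frac{ds}{s}=\Gamma(p)\Big(\frac{|y|}2\Big)^{-2p},\qquad p>0.
\end{equation}
Taking $\theta=(\sigma-1)/2$ gives $\Phi(y)\leq C|y|^{\sigma-1}$, and taking $\theta=\sigma/2$ gives
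$$|\nabla\Phi(y)|\leq C|y|\int_0^\infty e^{-\frac{|y|^2}{4s}}s^{\sigma/2-1}\,\frac{ds}{s}=C'|y|^{\sigma-1}.$$

Finally, $G_s(y)=s^{-1}e^{-|y|^2/4s}$ solves the heat equation $\Delta G_s=\partial_sG_s$ in the plane. For $y\neq0$, the product $G_s(y)\nu(s)$ tends to zero as $s\to0$ and as $s\to\infty$. Integrating by parts,
$$\Phi-\Delta\Phi=\int_0^\infty(G_s-\partial_sG_s)\,\nu\,ds=\int_0^\infty G_s\,(\nu+\nu')\,ds=\kappa\int_0^\infty G_s\,s^{\sigma-1}\,ds.$$
By \eqref{gamma} with $p=1-\sigma$, this equals $c_\sigma|y|^{2\sigma-2}$.
\end{proof}

\begin{thm}[Nondegenerate extension]\label{Thm:Extension}
Let $L$ satisfy the general assumption, let $f\in\Dom(L^{\sigma/2})$, and define $w$ by the $L^2$-valued integral \eqref{w}. Then
$$w\in C(\R^2;L^2)\cap W^{1,2}_\loc(\Omega\times\R^2),\qquad w(\cdot,0)=f,$$
and $w\geq0$ if $f\geq0$. Equation \eqref{main} holds in the weak sense: for all $\Psi\in C_c^\infty(\Omega\times\R^2)$,
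\begin{multline}\label{weak main}
\int_{\R^2}\int_\Omega\big(a\nabla_xw\cdot\nabla_x\Psi+\nabla_yw\cdot\nabla_y\Psi+Vw\Psi\big)\,d\eta\,dy\\
=c_\sigma\int_{\R^2}|y|^{2\sigma-2}\,\langle L^{\sigma/2}f,L^{\sigma/2}\Psi(\cdot,y)\rangle\,dy.
\end{multline}
\end{thm}

\begin{proof}
Write $w(y)=w(\cdot,y)$. As $\nu(s)\,ds/s$ is a probability measure, $w$ is continuous with values in $L^2$, $\|w(y)\|\leq\|f\|$ and $w(0)=f$. Positivity follows from (H2). By Fubini's theorem,
$$w(y)=\int_{[0,\infty)}\Phi_z(y)\,dE(z)f,\qquad\hbox{where }\Phi_z(y)=\Phi(\sqrt z\,y).$$
For $z\geq0$ and $y\neq0$, Lemma \ref{Lem:scalar} and scaling give $|D^\beta\Phi_z(y)|\leq C_\beta|y|^{-|\beta|}$ and
\begin{align}
\sqrt z\,\Phi_z(y)+|\nabla\Phi_z(y)|&\leq C_\sigma z^{\sigma/2}|y|^{\sigma-1},\label{scaled bound}\\
z\,\Phi_z(y)-\Delta\Phi_z(y)&=c_\sigma z^\sigma|y|^{2\sigma-2}.\label{scaled eq}
\end{align}
By dominated convergence, on $\R^2\setminus\{0\}$ the $L^2$-valued function $w$ is smooth and may be differentiated under the spectral integral. Likewise, by \eqref{scaled bound}, $L^{1/2}w$ is defined and continuous there, and
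\begin{equation}\label{energy}
\|L^{1/2}w(y)\|+\|\nabla_yw(y)\|\leq C|y|^{\sigma-1}\|L^{\sigma/2}f\|.
\end{equation}
The right hand side is locally square integrable in $\R^2$. In view of \eqref{embedding}, both $\nabla_xw$ and $\nabla_yw$ belong to $L^2_\loc(\Omega\times\R^2)$. They are the distributional derivatives of $w$ also across $y=0$, since integration by parts over $\{|y|>\varepsilon\}$ produces a boundary term of size $O(\varepsilon)$. Thus $w\in W^{1,2}_\loc(\Omega\times\R^2)$.

Let $y\neq0$ and $\zeta\in C_c^\infty(\Omega)$. Integrating \eqref{scaled eq} against $d\langle E(z)f,\zeta\rangle$, we obtain
$$\langle L^{1/2}w(y),L^{1/2}\zeta\rangle-\langle\Delta_yw(y),\zeta\rangle=c_\sigma|y|^{2\sigma-2}\langle L^{\sigma/2}f,L^{\sigma/2}\zeta\rangle.$$
Take $\zeta=\Psi(\cdot,y)$ and integrate over $\{|y|>\varepsilon\}$. Use (H1) in the first term and Green's formula in the second. This gives \eqref{weak main} with $\R^2$ replaced by $\{|y|>\varepsilon\}$, up to a boundary term which, by \eqref{energy}, is at most
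$$2\pi\varepsilon\sup_{|y|=\varepsilon}\|\nabla_yw(y)\|\,\|\Psi(\cdot,y)\|\leq C\varepsilon^\sigma.$$
Both sides of \eqref{weak main} converge absolutely, because $w\in W^{1,2}_\loc$ and $\|L^{\sigma/2}\Psi(\cdot,y)\|$ is bounded by (H1). Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{rem}[Relation with the weighted extension]\label{Rem:Sonine}
The solution of \eqref{CS} found in \cite{ST} is $u(\cdot,r)=\frac1{\Gamma(\sigma)}\int_0^\infty e^{-\frac{r^2}{4s}L}f\,e^{-s}s^{\sigma-1}\,ds$. Inserting \eqref{nu} in \eqref{w} shows that
$$w(x,y)=\frac{\sin\pi\sigma}{\pi}\int_0^1u(x,\sqrt\rho\,|y|)\,\rho^{-\sigma}(1-\rho)^{\sigma-1}\,d\rho.$$
This is the Sonine integral mentioned in the introduction. We do not use it below.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Harnack's inequality for fractional powers}\label{Sec:Harnack}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

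\begin{thm}[Harnack's inequality for $L^\sigma$]\label{Thm:Harnack}
The conclusion of Theorem A holds for every operator $L$ that satisfies the general assumption.
\end{thm}

We use the following classical result on local equations. It is contained in Theorem 8.20, Corollary 8.21 and Theorem 8.22 of \cite{GT}.

\medskip

\noindent\textbf{Moser's Harnack inequality.} \textit{Let $D\subset\R^N$ be bounded, open and connected. Let $A$ be a measurable symmetric matrix with $\mu^{-1}I\leq A\leq\mu I$, and let $q$ be a measurable function with $|q|\leq M$ in $D$. Every weak solution $v\in W^{1,2}(D)$ of
$$-\dive(A\nabla v)+qv=0$$
has a locally H\"older continuous representative. If $v\geq0$ and $F\subset D$ is compact, then $\sup_Fv\leq C\inf_Fv$, where $C$ depends only on $N$, $\mu$, $M$, $F$ and $D$. If $F$ is a ball of radius $r$ and the concentric ball of radius $4r$ lies in $D$, then $C$ depends only on $N$, $\mu$ and an upper bound for $Mr^2$.}

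\medskip

\begin{proof}[Proof of Theorem \ref{Thm:Harnack}]
Let $w\geq0$ be the extension of $f$ given by Theorem \ref{Thm:Extension}. By \eqref{weak}, the right hand side of \eqref{weak main} vanishes when $\Psi$ is supported in $\cO\times\R^2$. Hence $w$ is a weak solution in $\cO\times\R^2$ of
$$-\dive_{x,y}(A\nabla_{x,y}w)+qw=0,\qquad A=\eta\begin{pmatrix}a&0\\0&I_2\end{pmatrix},\quad q=\eta V.$$
On relatively compact subsets, $A$ is uniformly elliptic and $q$ is bounded. So $w$ has a locally H\"older continuous representative $\tilde w$ in $\cO\times\R^2$. For almost every $y$ we have $\tilde w(\cdot,y)=w(\cdot,y)$ almost everywhere in $\cO$. Let $y\to0$ through such values. Since $w(\cdot,y)\to f$ in $L^2$, we get $f=\tilde w(\cdot,0)$ almost everywhere in $\cO$. This is the required representative of $f$.

Choose a connected open set $U$ with $K\subset U\Subset\cO$. Moser's inequality with $D=U\times\{|y|<1\}$ and $F=K\times\{0\}$ gives
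$$\sup_Kf=\sup_F\tilde w\leq C\inf_F\tilde w=C\inf_Kf.$$
None of $A$, $q$, $D$, $F$ involves $\sigma$ or $f$, so neither does $C$.
\end{proof}

\begin{rem}[Balls]
Suppose that $B_{4r}\Subset\cO$, and that $\mu^{-1}I\leq A\leq\mu I$ and $|q|\leq M$ for $x\in B_{4r}$. Take for $D$ and $F$ the corresponding balls in $\R^{n+2}$. Then $\sup_{B_r}f\leq C\inf_{B_r}f$, with $C$ depending only on $n$, $\mu$ and an upper bound for $Mr^2$. This gives the scale invariant form of the inequality, also with a constant independent of $\sigma$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Divergence form operators}\label{Sub:form}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Omega$ be any open set, $\eta=1$, $a$ uniformly elliptic, and $0\leq V\in L^\infty_\loc(\Omega)$. The operator $\cL$ is defined by the closed form
$$Q(v)=\int_\Omega(a\nabla v\cdot\nabla v+Vv^2)\,dx,\qquad v\in W^{1,2}_0(\Omega)\cap L^2(\Omega,V\,dx).$$
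This space, denoted by $\Dom(\cL)$ in \cite{SZ}, is $\Dom(\cL^{1/2})$ in our notation, and (H1) holds by definition. If $v$ belongs to it, then so does $|v|$, and $Q(|v|)=Q(v)$. By the first Beurling--Deny criterion \cite[Theorem~1.3.2]{Davies}, this property implies (H2). Theorem A for $\cL$ follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orthogonal expansions}\label{Sec:Orthogonal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When the coefficients are smooth, (H1) holds regardless of the boundary conditions.

\begin{lem}\label{Lem:smooth}
Let $\eta>0$, $a>0$ and $V$ be smooth in $\Omega$. Every nonnegative self-adjoint extension $L$ of $\tau|_{C_c^\infty(\Omega)}$ satisfies \textup{(H1)}.
\end{lem}

\begin{proof}
We have $C_c^\infty(\Omega)\subset\Dom(L)\subset\Dom(L^{1/2})$. Let $v\in\Dom(L^{1/2})$, $U\Subset\Omega$ and $\zeta\in C_c^\infty(U)$. Then
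$$\langle v,\tau\zeta\rangle=\langle L^{1/2}v,L^{1/2}\zeta\rangle,\qquad\|L^{1/2}\zeta\|^2=\langle\tau\zeta,\zeta\rangle\leq C_U\|\zeta\|^2_{W^{1,2}(U)}.$$
Thus the distribution $\eta\,\tau v$ lies in $W^{-1,2}_\loc(\Omega)$. A second order elliptic operator with smooth coefficients gains two derivatives in the local Sobolev scale \cite[Chapter~6]{Folland}, so $v\in W^{1,2}_\loc(\Omega)$. Integrating by parts in $\langle v,\tau\zeta\rangle$ gives the identity in (H1).
\end{proof}

The table below writes the Hermite, Laguerre and ultraspherical operators in the form \eqref{tau}. Here $\mathbf B$ is a positive definite symmetric matrix, $X=\diag(x_1,\dots,x_n)$, $x^\alpha=\prod_ix_i^{\alpha_i}$ and $|x|_1=\sum_ix_i$. Constant factors in $\eta$ are omitted. The last column gives the standard orthogonal basis of eigenfunctions. In it, $H_k^{\mathbf B}(x)=\prod_iH_{k_i}(\sqrt{d_i}\,x_i)$ in orthonormal coordinates in which $\mathbf B=\diag(d_1,\dots,d_n)$, $L_k^\alpha(x)=\prod_iL_{k_i}^{\alpha_i}(x_i)$ and $x^2=(x_1^2,\dots,x_n^2)$, while $H_j$, $L_j^\gamma$ and $P_j^\lambda$ are the Hermite, Laguerre and ultraspherical polynomials \cite{Szego}.

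{\small
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c|l}
L&\eta&a&V&\hbox{eigenfunctions}\\ \hline
\mathbf O_{\mathbf B}&e^{-\mathbf Bx\cdot x}&I&0&H_k^{\mathbf B}(x)\\
\cH_{\mathbf B}&1&I&|\mathbf Bx|^2&e^{-\mathbf Bx\cdot x/2}H_k^{\mathbf B}(x)\\ \hline
\mathbf L_\alpha&x^\alpha e^{-|x|_1}&X&0&L_k^\alpha(x)\\
\mathbf L_\alpha^\varphi&1&I/4&\frac14\sum_i\big(x_i^2+\frac{\alpha_i^2-1/4}{x_i^2}\big)&x^{\alpha+1/2}e^{-|x|^2/2}L_k^\alpha(x^2)\\
\mathbf L_\alpha^\ell&x^\alpha&X&|x|_1/4&e^{-|x|_1/2}L_k^\alpha(x)\\
\mathbf L_\alpha^\psi&x^{2\alpha+1}&I/4&|x|^2/4&e^{-|x|^2/2}L_k^\alpha(x^2)\\
\mathbf L_\alpha^{\cL}&1&X&\frac14\sum_i\big(x_i+\frac{\alpha_i^2}{x_i}\big)&x^{\alpha/2}e^{-|x|_1/2}L_k^\alpha(x)\\ \hline
L_\lambda&\sin^{2\lambda}x&1&\lambda^2&P_k^\lambda(\cos x)\\
l_\lambda&1&1&\lambda(\lambda-1)/\sin^2x&\sin^\lambda x\;P_k^\lambda(\cos x)
\end{array}$$}

Let $e_k$ be the normalized eigenfunctions, so that $\tau e_k=z_ke_k$ with $z_k\geq0$. As in \cite{SZ}, $L$ is the self-adjoint operator that is diagonal in this basis with eigenvalues $z_k$. For $\zeta\in C_c^\infty(\Omega)$, integration by parts gives $\langle\tau\zeta,e_k\rangle=z_k\langle\zeta,e_k\rangle$. Hence $L$ extends $\tau|_{C_c^\infty(\Omega)}$, and (H1) follows from Lemma \ref{Lem:smooth}. For (H2) it suffices to see that the heat kernel $\sum_ke^{-tz_k}e_k(x)e_k(x')$ is nonnegative. The positive factors in front of the polynomials do not affect its sign.

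\subsection{Hermite operators}
Here $z_k=2\sum_ik_id_i$, up to an additive constant. Apart from positive factors, the kernel is a product of the sums in Mehler's formula \cite[Section~1.1]{Thangavelu},
$$\sum_{j\geq0}\frac{H_j(b)H_j(c)}{2^jj!}\,r^j=\frac1{\sqrt{1-r^2}}\exp\Big(\frac{2bcr-(b^2+c^2)r^2}{1-r^2}\Big)>0,$$
with $r=e^{-2td_i}$.

\subsection{Laguerre operators}
Here $z_k=\sum_ik_i$, up to an additive constant. Apart from positive factors, the kernel is a product of the sums in the Hille--Hardy formula \cite[Section~5.1]{Szego},
$$\sum_{j\geq0}\frac{j!\,L_j^\gamma(b)L_j^\gamma(c)}{\Gamma(j+\gamma+1)}\,r^j=\frac{(bcr)^{-\gamma/2}}{1-r}\,e^{-\frac{(b+c)r}{1-r}}\,I_\gamma\Big(\frac{2\sqrt{bcr}}{1-r}\Big),\qquad b,c>0,$$
with $r=e^{-t}$ and $\gamma=\alpha_i$. The modified Bessel function $I_\gamma$ is positive on $(0,\infty)$ for every $\gamma>-1$.

\subsection{Ultraspherical operators}
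Here $z_k=(k+\lambda)^2$. Apart from positive factors, the kernel is the Jacobi heat kernel with both parameters equal to $\lambda-1/2$. This kernel is positive for all $t>0$; see \cite{KM} or \cite{NS}.

\medskip

By Theorem \ref{Thm:Harnack}, Theorem A holds for all nine operators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Laplacian and the Bessel operators}\label{Sec:Bessel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Laplacian}
The Dirichlet Laplacian in any open set $\Omega$, including $\R^n$, is the case $a=I$, $V=0$ of Subsection \ref{Sub:form}. The same argument with $W^{1,2}(\Omega)$ in place of $W_0^{1,2}(\Omega)$ covers the Neumann Laplacian.

\subsection{The Bessel operators}
In $(0,\infty)$, the operators $S_\lambda$ and $\Delta_\lambda$ have the form \eqref{tau} with $a=1$ and, respectively,
$$\eta=1,\quad V=\frac{\lambda(\lambda-1)}{x^2},\qquad\hbox{and}\qquad\eta=x^{2\lambda},\quad V=0.$$
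In both cases the functions $e_\xi(x)=\eta(x)^{-1/2}(\xi x)^{1/2}J_{\lambda-1/2}(\xi x)$ satisfy $\tau e_\xi=\xi^2e_\xi$. The Hankel transform $v\mapsto\int_0^\infty ve_\xi\,d\eta$ is unitary from $L^2$ onto $L^2((0,\infty),d\xi)$, and $L$ is by definition the operator that it turns into multiplication by $\xi^2$. As in Section \ref{Sec:Orthogonal}, integration by parts shows that $L$ extends $\tau|_{C_c^\infty(0,\infty)}$, so (H1) holds by Lemma \ref{Lem:smooth}. By Weber's integral \cite[Section~13.31]{Watson}, the heat kernel is
$$\int_0^\infty e^{-t\xi^2}e_\xi(x)e_\xi(x')\,d\xi=\Big(\frac{xx'}{\eta(x)\eta(x')}\Big)^{1/2}\,\frac{e^{-\frac{x^2+x'^2}{4t}}}{2t}\,I_{\lambda-1/2}\Big(\frac{xx'}{2t}\Big)>0,$$
which gives (H2). Theorem \ref{Thm:Harnack} applies, and the proof of Theorem A is complete.

\begin{thebibliography}{99}

\bibitem{ABGR} H. Aimar, G. Beltritti, I. G\'omez and C. Rios, \textit{Harnack's inequality and a priori estimates for fractional powers of non-symmetric differential operators}, arXiv:1610.03206.

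\bibitem{BLS} F. Baudoin, Q. Lang and Y. Sire, \textit{Powers of generators on Dirichlet spaces and applications to Harnack principles}, arXiv:2010.01036.

\bibitem{BDS} A. Biswas, M. De Le\'on-Contreras and P. R. Stinga, \textit{Harnack inequalities and H\"older estimates for master equations}, arXiv:1806.10072.

\bibitem{CS} L. Caffarelli and L. Silvestre, \textit{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{CFV} G. Cora, G. Fioravanti and S. Vita, \textit{Remarks on elliptic equations degenerating on lower dimensional manifolds}, arXiv:2505.16534.

\bibitem{CGRU} G. Covi, T. Ghosh, A. R\"uland and G. Uhlmann, \textit{A reduction of the fractional Calder\'on problem to the local Calder\'on problem by means of the Caffarelli--Silvestre extension}, arXiv:2305.04227.

\bibitem{Davies} E. B. Davies, \textit{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

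\bibitem{DGV} S. Dipierro, G. Giacomin and E. Valdinoci, \textit{The fractional Malmheden theorem}, Math. Eng. \textbf{5} (2023).

\bibitem{Erdelyi} A. Erd\'elyi, \textit{Axially symmetric potentials and fractional integration}, J. Soc. Indust. Appl. Math. \textbf{13} (1965), 216--228.

\bibitem{FKS} E. B. Fabes, C. E. Kenig and R. P. Serapioni, \textit{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations \textbf{7} (1982), 77--116.

\bibitem{Folland} G. B. Folland, \textit{Introduction to Partial Differential Equations}, 2nd ed., Princeton University Press, 1995.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{Gutierrez} C. E. Guti\'errez, \textit{Harnack's inequality for degenerate Schr\"odinger operators}, Trans. Amer. Math. Soc. \textbf{312} (1989), 403--419.

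\bibitem{KM} S. Karlin and J. McGregor, \textit{Classical diffusion processes and total positivity}, J. Math. Anal. Appl. \textbf{1} (1960), 163--183.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek, \textit{Potential theory of subordinate killed Brownian motion}, arXiv:1610.00872.

\bibitem{Landkof} N. S. Landkof, \textit{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{Moser} J. Moser, \textit{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{NS} A. Nowak and P. Sj\"ogren, \textit{Sharp estimates of the Jacobi heat kernel}, Studia Math. \textbf{218} (2013), 219--244.

\bibitem{ST} P. R. Stinga and J. L. Torrea, \textit{Extension problem and Harnack's inequality for some fractional operators}, Comm. Partial Differential Equations \textbf{35} (2010), 2092--2122.

\bibitem{SZ} P. R. Stinga and C. Zhang, \textit{Harnack's inequality for fractional nonlocal equations}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 3153--3170; arXiv:1203.1518.

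\bibitem{Szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Thangavelu} S. Thangavelu, \textit{Lectures on Hermite and Laguerre Expansions}, Princeton University Press, 1993.

\bibitem{Watson} G. N. Watson, \textit{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Weinstein} A. Weinstein, \textit{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\end{thebibliography}

\end{document}
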